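\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\E}{E}
\newcommand{\fr}{\mathfrak}
\newcommand{\al}{\alpha}
\newcommand{\bb}{\mathbb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title[Stability of K\"ahler--Einstein metrics on flag manifolds]{Stability of K\"ahler--Einstein metrics on generalized flag manifolds with two isotropy summands}
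\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide the linear stability of the K\"ahler--Einstein metric on every generalized flag manifold with two isotropy summands. Together with known results, this determines all stable flag manifolds of the classical groups. The spaces $\SO(2k+m)/(\U(k)\times\SO(m))$ with $k\ge2$, $m\ge4$, and nine exceptional spaces, are strictly stable. To our knowledge they are the first non-symmetric K\"ahler--Einstein manifolds of positive scalar curvature shown to be stable. For the symplectic groups, stability is governed by the sign of an explicit function of two integers. The proof uses a Riemannian submersion over a symmetric space to write the second variation as a sum of squares plus one term that can be estimated sharply.
\end{abstract}

\maketitle

\section{Introduction}

Einstein metrics on a compact manifold $M$ are the critical points of the total scalar curvature among metrics of fixed volume. On trace-free and divergence-free symmetric $2$-tensors (TT-tensors) the second variation is a negative multiple of the quadratic form of
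\[
\Delta_E=\nabla^*\nabla-2\mathring R .
\]
The metric is called \emph{stable} if $\Delta_E\ge0$ on TT-tensors, \emph{strictly stable} if $\Delta_E>0$ there, and \emph{unstable} if it is not stable. A strictly stable metric is isolated in the moduli space of Einstein metrics, and its conformal class is a local maximum of the Yamabe functional (cf.\ \cite{Be}, \cite{SS}). We are concerned with this property for the K\"ahler--Einstein metrics of generalized flag manifolds $G/K$.

A K\"ahler--Einstein manifold of positive scalar curvature with $b_2(M)\geq 2$ is unstable \cite{CHI}. The irreducible Hermitian symmetric spaces were treated by Koiso \cite{K1} and by Gasqui and Goldschmidt \cite{GG} (see the tables in \cite{CH}). Among them, $\Sp(n)/\U(n)$ $(n\ge2)$ is unstable, the Grassmannians $\SU(p+q)/\mathrm S(\U(p)\times\U(q))$ $(p,q\ge2)$ are stable but not strictly stable, and all others are strictly stable. For the non-symmetric flag manifolds with $b_2(M)=1$, the known results concern $G$-invariant variations. Lauret and Will \cite{LW} studied these, and pointed out that stability with respect to all variations is unknown for the spaces they considered. Non-symmetric stable Einstein metrics of positive scalar curvature were later found in \cite{SSW} and \cite{Sc}, but these are normal homogeneous and not K\"ahler. For the related quaternion-K\"ahler case see \cite{HS}.

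A flag manifold of a classical group with $b_2(M)=1$ has one or two isotropy summands. In this paper we settle the problem for all flag manifolds with two summands. These are classified in \cite{AC}. The K\"ahler--Einstein metrics of $\SO(2k+1)/\U(k)$ and $\Sp(n)/(\U(1)\times\Sp(n-1))$ are symmetric with respect to a larger group. The remaining spaces are listed in Table 1, where the exceptional isotropy groups are given up to covering, and where
\begin{equation}\label{Psi}
\Psi(k,m)=km^2-2(k+m)^2+m-k+3+\frac{m(m+1)}{k+m}.
\end{equation}

\medskip
{\small
\begin{center}
{\bf Table 1.} Non-symmetric flag manifolds with two isotropy summands

\smallskip
\begin{tabular}{|l|l|}
\hline
$M=G/K$ & K\"ahler--Einstein metric\\
\hline
$\SO(2k+m)/(\U(k)\times\SO(m))$, \ $k\ge2$, $m\ge4$ & strictly stable\\
$\SO(2k+3)/(\U(k)\times\SO(3))$, \ $k\ge2$ & unstable\\
\hline
$\Sp(k+\frac m2)/(\U(k)\times\Sp(\frac m2))$, \ $k\ge2$, $m\ge 2$ even & strictly stable if $\Psi(k,m)>0$\\
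 & unstable if $\Psi(k,m)<0$\\
\hline
$\G_2/\U(2)$, the twistor space of $\G_2/\SO(4)$ & unstable\\
\hline
$\F_4/\Sp(3)\U(1)$, \ $\F_4/\Spin(7)\U(1)$ & strictly stable\\
$\E_6/\SU(6)\U(1)$, \ $\E_6/\SU(5)\SU(2)\U(1)$ & strictly stable\\
$\E_7/\SO(12)\U(1)$, \ $\E_7/\SU(7)\U(1)$, \ $\E_7/\SO(10)\SU(2)\U(1)$ & strictly stable\\
$\E_8/\E_7\U(1)$, \ $\E_8/\SO(14)\U(1)$ & strictly stable\\
\hline
\end{tabular}
\end{center}}
\medskip

The main difficulty is that these metrics are not normal homogeneous. So $\Delta_E$ is not given by a Casimir operator, and infinitely many representations of $G$ have to be controlled at once. A pointwise curvature estimate is not enough either: by Chau and Tam \cite{CT}, the curvature operator often has eigenvalues above the Einstein constant on trace-free Hermitian tensors.

We start from the idea of Arvanitoyeorgos, Chrysikos and Sakane \cite{ACS}. They determine the unknown constants in the Ricci tensor of a flag manifold from two sources: a Riemannian submersion over a simpler homogeneous space, and the known K\"ahler--Einstein metric. We apply the same two sources to the second variation. The submersion expresses the horizontal part of the Laplacian through Casimir operators, and the Einstein condition fixes the constant in the curvature term. The main new step is the resulting sum of squares formula (Proposition \ref{SOS}). It disposes of all representations but one.

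The paper is organized as follows. Section 2 reduces the problem to $(1,1)$-forms. In Section 3 we describe the submersion and the curvature, and in Section 4 we prove the formula for the second variation. Section 5 contains the proofs of the following results.

\medskip
\noindent{\sc Theorem A.} {\it The K\"ahler--Einstein metrics of the flag manifolds in Table 1 are strictly stable or unstable as indicated there. The number $\Psi(k,m)$ is never zero for the values of $k$ and $m$ in the table.}

\medskip
\noindent{\sc Theorem B.} {\it Let $M$ be a flag manifold of a compact simple classical group, with $\dim_{\bb C}M\ge2$. An invariant K\"ahler--Einstein metric on $M$ is stable if and only if $b_2(M)=1$ and $M$ is none of the spaces
\begin{gather*}
\Sp(n)/\U(n)\quad(n\ge2),\qquad \SO(2k+3)/(\U(k)\times\SO(3))\quad(k\ge1),\\
\Sp(k+\tfrac m2)/(\U(k)\times\Sp(\tfrac m2))\quad(k\ge2,\ \Psi(k,m)<0).
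\end{gather*}
The stable ones are strictly stable, except for $\SU(p+q)/\mathrm S(\U(p)\times\U(q))$ with $p,q\ge2$.}

\medskip
The smallest stable space in Table 1 is $\SO(8)/(\U(2)\times\SO(4))$, of real dimension $18$. In the symplectic family, $k=2$ is always unstable, $k=3$ is stable exactly for $m\ge12$, and $m=8$ is stable exactly for $6\le k\le9$. We do not treat the thirteen flag manifolds of exceptional groups with $b_2(M)=1$ and at least three isotropy summands, which are the ones considered in \cite{LW}.

\section{Stability of K\"ahler--Einstein metrics}

Let $(M,g,J)$ be a flag manifold with $\dim_{\bb C}M\geq2$ and a K\"ahler--Einstein metric, normalized by $\Ric_g=g$. Let $\omega$ be the K\"ahler form and $\Delta$ the Hodge Laplacian. We use the following known facts.

\smallskip
{\bf (a)} The operator $\Delta_E$ preserves the $J$-invariant and the $J$-anti-invariant symmetric tensors. On the latter it is nonnegative, and its kernel embeds in $H^1(M,T^{1,0}M)$ (\cite{K2}, \cite[12.H]{Be}). This group vanishes for flag manifolds \cite{Bo}.

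{\bf (b)} The $J$-invariant symmetric tensors correspond to real $(1,1)$-forms. Under this correspondence $\Delta_E$ becomes $\Delta-2$, and TT-tensors become primitive coclosed forms (\cite[12.H]{Be}, \cite{DWW}). If we identify complex $(1,1)$-forms with sections $h$ of $\End(T^{1,0}M)$, then
\begin{equation}\label{weitz}
\Delta-2=\nabla^*\nabla-2\mathcal R,\qquad \mathcal Rh=\sum_iR(he_i,\bar e_i),
\end{equation}
where $\{e_i\}$ is a unitary frame. The Einstein condition reads $\mathcal R(\Id)=\Id$.

{\bf (c)} By the theorems of Lichnerowicz and Matsushima, $\Delta\ge2$ on functions of mean zero, and the complex eigenfunctions with eigenvalue $2$ correspond to the holomorphic vector fields. For the spaces in Table 1 these fields form the Lie algebra $\fr g^{\bb C}$ \cite[\S3.3]{Ak}. Also $\Delta\ge2$ on coclosed $1$-forms by Bochner's formula, and hence on all $1$-forms.

\smallskip
Let $\mathcal P$ be the space of primitive coclosed complex $(1,1)$-forms.

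\begin{lemma}\label{red}
If $\Delta>2$ on $\mathcal P$, then $g$ is strictly stable. If $\la(\Delta-2)\phi,\phi\ra_{L^2}<0$ for some $(1,1)$-form $\phi$ which is $L^2$-orthogonal to $\omega$, then $g$ is unstable.
\end{lemma}

\begin{proof}
The Laplacian commutes with the trace and with the codifferential. So by (c), an eigenform of type $(1,1)$ which is orthogonal to $\omega$ and has eigenvalue less than $2$ lies in $\mathcal P$. By (b) this proves the second claim.

Now assume that $\Delta>2$ on $\mathcal P$. By what we just saw, $\Delta\ge2$ on all primitive $(1,1)$-forms. Write a TT-tensor as $h'+h''$, with $h'$ invariant and $h''$ anti-invariant under $J$. Then $h'$ is trace-free, so $\Delta_E$ is nonnegative on both parts. If its quadratic form vanishes on $h'+h''$, then $h''=0$ by (a). Then $h'$ corresponds to an element of $\mathcal P$, so $h'=0$.
\end{proof}

\section{Flag manifolds with two isotropy summands}

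\subsection{The grading and the K\"ahler--Einstein metric}
Let $M=G/K$ be a space in Table 1, with $G$ simply connected. It is obtained by painting black one simple root of Dynkin mark $2$. The coefficient of this root defines a grading
\[
\fr g^{\bb C}=\fr g_{-2}\oplus\fr g_{-1}\oplus\fr g_0\oplus\fr g_1\oplus\fr g_2,\qquad \fr g_0=\fr k^{\bb C}.
\]
The centre of $\fr g_0$ is spanned by the element $Z$ with $\ad Z=j$ on $\fr g_j$. The $K$-modules $\fr g_j$ $(j\ne0)$ are irreducible, and $\fr g_{1}$ and $\fr g_{-1}$ together generate $\fr g^{\bb C}$. Let $\Sigma_j$ be the set of roots of $\fr g_j$, and put $d_j=\dim_{\bb C}\fr g_j$ and $\fr n=\fr g_1\oplus\fr g_2$.

Fix a positive multiple $(\ ,\ )$ of the Killing form, and use it to identify weights with elements of the Cartan subalgebra. Put $X^*=-\bar X$, where the bar is conjugation with respect to $\fr g$, and $\la X,Y\ra=(X,Y^*)$. Choose unit root vectors with $E_\al^*=E_{-\al}$, so that $[E_\al,E_{-\al}]=\al$. The sum of the roots in $\Sigma_j$ is invariant under the Weyl group of $K$. Therefore
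\begin{equation}\label{nutau}
\sum_{\al\in\Sigma_1}\al=\nu Z,\qquad\sum_{\al\in\Sigma_2}\al=\tau Z,\qquad\text{where}\quad \nu=\frac{d_1}{(Z,Z)},\quad\tau=\frac{2d_2}{(Z,Z)}.
\end{equation}
We put $x=\nu+\tau$. By \cite{AP}, the K\"ahler--Einstein metric with $\Ric_g=g$ is given on $T_o^{1,0}M=\fr n$ by
\[
g=x\la\ ,\ \ra|_{\fr g_1}+2x\la\ ,\ \ra|_{\fr g_2}.
\]
For an irreducible unitary $G$-module $V$, let $c_V$ be its Casimir constant and $V_z$ the eigenspace of $Z$ with eigenvalue $z$. Computing $\tr(\ad Z)^2$ gives $c_{\fr g}=2\nu+4\tau$.

\subsection{Riemannian submersions}
Let $L\supset K$ be the connected subgroup with $\fr l^{\bb C}=\fr g_{-2}\oplus\fr g_0\oplus\fr g_2$. Then $G/L$ is a symmetric space, and $G/K\to G/L$ is a Riemannian submersion with totally geodesic fibres $L/K$ (\cite{BR}, \cite[9.80]{Be}). The complexified horizontal space is $\fr g_{-1}\oplus\fr g_1$.

For $v\in V$ and $j=\pm1,\pm2$ put $D_jv=(E_\al v)_{\al\in\Sigma_j}$, so that $|D_jv|^2=\sum_{\al\in\Sigma_j}|E_\al v|^2$. Let $C$ and $C_L$ be the Casimir operators of $K$ and $L$ with respect to $(\ ,\ )$. Then
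\begin{equation}\label{cas}
C_L=C+D_2^*D_2+D_{-2}^*D_{-2},\qquad c_V=C_L+D_1^*D_1+D_{-1}^*D_{-1}.
\end{equation}
By (\ref{nutau}), for $v\in V_z$ we have
\begin{equation}\label{comm}
|D_{-1}v|^2-|D_1v|^2=\nu z|v|^2,\qquad|D_{-2}v|^2-|D_2v|^2=\tau z|v|^2.
\end{equation}
We call the operator $e=D_1^*D_1$ on $V_0$ the \emph{horizontal energy}.

\begin{lemma}\label{energy}
1) On $V_0$ we have $e=\frac12(c_V-C_L)$ and
\[
D_1^*D_1+D_{-1}^*D_{-1}+\tfrac12(D_2^*D_2+D_{-2}^*D_{-2})=\tfrac12(c_V-C)+e .
\]
In particular, $x\Delta=\frac12c_V+e$ on the functions defined by the $K$-invariant vectors $V^K$.

2) Let $\sigma\subset V_0$ be an irreducible $K$-submodule and $\mu$ a weight of $\sigma$. Then for all $v\in\sigma$,
\[
\la ev,v\ra\ge\tfrac12\sum_{\al\in\Sigma_1}|(\al,\mu)|\,|v|^2 .
\]
\end{lemma}

\begin{proof}
Part 1) follows from (\ref{cas}) and (\ref{comm}). For 2), the form $\la ev,v\ra$ on $\sigma$ is $K$-invariant. By Schur's lemma it is enough to consider a vector $v$ of weight $\mu$. Then $|E_{-\al}v|^2-|E_\al v|^2=(\al,\mu)|v|^2$, so $|E_{-\al}v|^2+|E_\al v|^2\ge|(\al,\mu)||v|^2$. Summing over $\Sigma_1$ gives the claim.
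\end{proof}

\subsection{Structure constants and curvature}
For $X\in\fr g_1$ let $a_X\in\End\fr n$ be $\ad X:\fr g_1\to\fr g_2$, extended by zero, and put $a_{X^*}=a_X^*$. We write $a_\al=a_{E_\al}$ for $\al\in\Sigma_{\pm1}$. For $h\in\Hom(\fr g_j,\fr g_i)$ with $i,j\in\{1,2\}$, put
\[
Bh=\sum_{\al\in\Sigma_j}[hE_\al,E_{-\al}]\in\fr g_{i-j}.
\]
The adjoint $B^*$ sends $W\in\fr g_{i-j}$ to $\ad W:\fr g_j\to\fr g_i$. Let $c_j$ be the value of $C$ on $\fr g_j$.

\begin{lemma}\label{const}
In the following, all sums run over $\al\in\Sigma_1$.

1) $\sum a_\al a_\al^*=2\nu$ on $\fr g_2$, and $\sum a_\al^*a_\al=\tau$ on $\fr g_1$. Moreover $BB^*=\tau$ on $\fr g_{\pm1}$.

2) For $h\in\End\fr g_1$,
\[
\sum a_\al h\,a_\al^*=\sum a_{hE_\al}a_\al^*=\ad(Bh)|_{\fr g_2},\qquad
\sum a_\al^*a_{hE_\al}=(c_1-\tfrac12C)h-\ad(Bh)|_{\fr g_1}.
\]

3) On $\End\fr g_2$ we have $B^*B=2\tau-\frac12C$.
\end{lemma}

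\begin{proof}
On $\fr g_2$ we have $\sum a_\al a_\al^*=\sum\ad[E_\al,E_{-\al}]=2\nu$. Taking traces, Schur's lemma gives $\sum a_\al^*a_\al=2\nu d_2/d_1=\tau$. Since $a_WE_\al=-a_\al W$, it follows that $|a_W|^2=\tau|W|^2$ for $W\in\fr g_1$. This proves 1).

Let $h\in\End\fr g_j$ and $Y\in\fr n$. The Jacobi identity gives
\begin{equation}\label{jac}
[Bh,Y]=\sum_{\al\in\Sigma_j}[hE_\al,[E_{-\al},Y]]-\sum_{\al\in\Sigma_j}[E_{-\al},[hE_\al,Y]].
\end{equation}
The second sum vanishes if $Y\in\fr g_2$. If $Y\in\fr g_j$, we expand $[E_{-\al},Y]$ in a unitary basis $\{T\}$ of $\fr g_0$. The first sum then becomes
\[
\sum_T[T,h[T^*,Y]]=\big((c_j-\tfrac12C)h\big)(Y).
\]
With $j=1$ this gives the formulas for $\sum a_{hE_\al}a_\al^*$ and $\sum a_\al^*a_{hE_\al}$. Next, $\la[E_{-\al},Y],E_\beta\ra=-\la[E_{-\beta},Y],E_\al\ra$ for $\al,\beta\in\Sigma_1$ and $Y\in\fr g_2$. Hence $\sum a_\al h\,a_\al^*=\sum a_{hE_\al}a_\al^*$, which completes 2). With $j=2$ we get $B^*B=c_2-\frac12C$. Taking $h=\Id$ and using (\ref{nutau}) shows that $c_2=2\tau$.
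\end{proof}

The Levi-Civita connection differs from the canonical connection by the Nomizu operator \cite[Ch.~X, \S3]{KN}. For $X\in\fr g_i$ and $Y\in\fr g_j$ with $i,j\ne0$, this operator is
\[
\Lambda_XY=\frac{|j|+|i+j|-|i|}{2|i+j|}\,[X,Y]\quad(i+j\ne0),\qquad\Lambda_XY=0\quad(i+j=0).
\]
From now on we identify the fibre $T^{1,0}_oM$ isometrically with $(\fr n,\la\ ,\ \ra)$, letting $Y\in\fr g_j$ correspond to the tangent vector $Y/\sqrt{jx}$. On this fibre,
\begin{equation}\label{nomizu}
\Lambda_X=\tfrac1{\sqrt2}\,a_X\quad(X\in\fr g_{\pm1}),\qquad\Lambda_X=0\quad(X\in\fr g_{\pm2}).
\end{equation}
We split $h\in\End\fr n$ as
\[
h=h_1+h_2+h_++h_-,\qquad h_j\in\End\fr g_j,\quad h_+:\fr g_1\to\fr g_2,\quad h_-:\fr g_2\to\fr g_1,
\]
and we put $h_0=h_1+h_2$. The curvature of these metrics goes back to Itoh \cite{It}. We need it in the following form.

\begin{lemma}\label{curv}
We have
\[
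2x\la\mathcal Rh,h\ra=|Bh_1+Bh_2|^2+\la(x-\tfrac12C)h_1,h_1\ra+|Bh_+|^2+|Bh_-|^2 .
\]
Moreover $c_1=x$.
\end{lemma}

\begin{proof}
Let $\fr m^{\bb C}$ be the sum of the $\fr g_j$ with $j\neq0$. For $X,Y\in\fr n$ we have $\bar Y=-Y^*$, so
\[
R(X,\bar Y)=-[\Lambda_X,\Lambda_{Y^*}]+\Lambda_{[X,Y^*]_{\fr m}}+\ad[X,Y^*]_{\fr k}.
\]
Inserting this and (\ref{nomizu}) into (\ref{weitz}), and then using Lemma \ref{const} 2), we obtain
\begin{align*}
2x\mathcal Rh&=2\ad(Bh_1)+\ad(Bh_2)-\sum_{\al\in\Sigma_1}[a_{h_1E_\al},a_\al^*]+a_{Bh_+}+a_{Bh_-}\\
&=\ad(Bh_1+Bh_2)+(c_1-\tfrac12C)h_1+a_{Bh_+}+a_{Bh_-}.
\end{align*}
For $h=\Id$ we have $Bh_1+Bh_2=xZ$. So the Einstein condition $\mathcal R(\Id)=\Id$ gives $c_1=x$. Taking the inner product with $h$ finishes the proof.
\end{proof}

\section{The second variation on flag manifolds with two isotropy summands}

By the Peter--Weyl theorem, the $(1,1)$-forms decompose into the orthogonal sum of the spaces $V^*\otimes\mathcal H_V$, where
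\[
\mathcal H_V=(V\otimes\End\fr n)^K
\]
and $V$ runs over the irreducible $G$-modules. The Laplacian acts on each factor $\mathcal H_V$, and we put
\[
Q(h)=x\la(\Delta-2)h,h\ra,\qquad h\in\mathcal H_V .
\]
The operators $E_\al$, $D_j$ and $e$ act on the factor $V$, while $B$ and $[a_\al,\,\cdot\,]$ act on the factor $\End\fr n$. On $\mathcal H_V$ the operator $C$ may be applied to either factor. Invariance under $Z$ shows that the $V$-components of $h_0$ lie in $V_0$, and those of $h_\pm$ lie in $V_{\mp1}$. By (\ref{comm}),
\begin{equation}\label{Dpos}
|D_{\pm1}h_\pm|^2\ge\nu|h_\pm|^2 .
\end{equation}

Put $A_\pm h_0=([a_\al,h_0])_{\al\in\Sigma_{\pm1}}$. By Lemma \ref{const}, the norms of $A_+h_0$ and $A_-h_0$ have the common value
\begin{equation}\label{Anorm}
|Ah_0|^2=\tau|h_1|^2+2\nu|h_2|^2-2\RE\la Bh_1,Bh_2\ra .
\end{equation}
If $h_j=s_j\Id$ for $j=1,2$, this equals $\tau d_1|s_1-s_2|^2$. If in addition $h_0$ is trace-free, it equals $(\tau+2\nu)|h_0|^2$. Finally we define an operator $F$ by
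\begin{equation}\label{F}
Fh_1=\Big(\frac{c_V-c_{\fr g}}2+e-B^*B\Big)h_1,\qquad Fh_2=\Big(\frac{c_V-c_{\fr g}}2+e-\nu\Big)h_2 .
\end{equation}

\begin{prop}\label{SOS}
For every $h\in\mathcal H_V$,
\[
Q(h)=\la Fh_0,h_0\ra+\sum_\pm\Big(\big|\sqrt2\,D_{\pm1}h_\pm+A_\pm h_0\big|^2+|D_{\mp2}h_\pm|^2+\big(\tau|h_\pm|^2-|Bh_\pm|^2\big)\Big).
\]
The three terms in the sum are nonnegative.
\end{prop}

\begin{proof}
By (\ref{nomizu}),
\[
x|\nabla h|^2=\sum_{\al\in\Sigma_1\cup\Sigma_{-1}}\big|E_\al h+\tfrac1{\sqrt2}[a_\al,h]\big|^2+\tfrac12|D_2h|^2+\tfrac12|D_{-2}h|^2 .
\]
Let $\al\in\Sigma_{\pm1}$. Then $[a_\al,h_\pm]=0$, the term $[a_\al,h_0]$ lies in the same block as $h_\pm$, and $[a_\al,h_\mp]$ is block diagonal. By Lemma \ref{const} 1),
\[
\sum_{\al\in\Sigma_{\pm1}}|[a_\al,h_\mp]|^2=(\tau+2\nu)|h_\mp|^2 .
\]
The operators $E_\al$ commute with the operators $[a_\beta,\,\cdot\,]$. Passing to adjoints, we get
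\[
\la E_\al h_0,[a_\al,h_\mp]\ra=\la[a_{-\al},h_0],E_{-\al}h_\mp\ra .
\]
Therefore
\begin{align*}
x|\nabla h|^2={}&|D_1h|^2+|D_{-1}h|^2+\tfrac12|D_2h|^2+\tfrac12|D_{-2}h|^2+|Ah_0|^2\\
&+\sum_\pm\Big(\big(\nu+\tfrac\tau2\big)|h_\pm|^2+2\sqrt2\RE\la D_{\pm1}h_\pm,A_\pm h_0\ra\Big).
\end{align*}
We subtract $2x\la\mathcal Rh,h\ra$, given by Lemma \ref{curv}, and collect terms.

By Lemma \ref{energy} 1), the terms containing only $h_0$ add up to
\[
\la(\tfrac12c_V+e)h_0,h_0\ra-x|h_1|^2-\tfrac12\la Ch_2,h_2\ra-|Bh_1+Bh_2|^2+|Ah_0|^2 .
\]
By Lemma \ref{const} 3), we have $\frac12\la Ch_2,h_2\ra+|Bh_2|^2=2\tau|h_2|^2$. We eliminate $\RE\la Bh_1,Bh_2\ra$ by (\ref{Anorm}). Since $x+\tau=\frac12c_{\fr g}$ and $2x=\frac12c_{\fr g}+\nu$, the result is
\[
\la Fh_0,h_0\ra+2|Ah_0|^2 .
\]
By (\ref{comm}), the terms containing only $h_\pm$ add up to
\[
2|D_{\pm1}h_\pm|^2+|D_{\mp2}h_\pm|^2+\tau|h_\pm|^2-|Bh_\pm|^2 .
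\]
Adding the mixed terms completes the two squares in the statement. Finally $|Bh_\pm|^2\le\tau|h_\pm|^2$ by Lemma \ref{const} 1).
\end{proof}

\section{Stable and unstable flag manifolds}

The centre of $G$ lies in $K$ and acts trivially on $\fr n$. So if $\mathcal H_V\ne0$, the highest weight of $V$ lies in the root lattice. If $G$ has roots of two lengths, let $V_s$ be the module whose highest weight is the highest short root.

\begin{lemma}\label{small}
If $\mathcal H_V\neq0$ and $V$ is not $\bb C$, $\fr g^{\bb C}$ or $V_s$, then $c_V>c_{\fr g}$.
\end{lemma}

\begin{proof}
The Casimir constant is strictly increasing in the dominance order. A nonzero dominant weight in the root lattice dominates the highest root, with two exceptions. The first is the highest short root. The second consists of the weights $\varepsilon_1+\dots+\varepsilon_p$ of $\Sp(n)$, with $p$ even and $4\le p\le n$. For these, with $(\varepsilon_i,\varepsilon_i)=1$, we have $c_V=p(2n+2-p)\ge8n-8>4n+4=c_{\fr g}$.
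\end{proof}

\subsection{The modules different from $V_s$}
In this subsection $M$ is a space in Table 1 other than $\SO(2k+3)/(\U(k)\times\SO(3))$ and $\G_2/\U(2)$.

Let $\fr s$ be a simple ideal of $\fr g_0$. For $B:\End\fr g_j\to\fr g_0$, the operator $BB^*$ acts on $\fr s$ as a scalar $b_j$. For any root $\mu$ of $\fr s$,
\begin{equation}\label{bj}
b_j=\sum_{\al\in\Sigma_j}\frac{(\al,\mu)^2}{(\mu,\mu)}.
\end{equation}
This formula does not depend on the restriction just made on $M$.

\begin{lemma}\label{ideal}
1) If $b_2\ne0$, then $b_1=\nu$ and $b_2<2\tau$.

2) The ideal $\fr s$ has a root $\mu$ with $\frac12\sum_{\al\in\Sigma_1}|(\al,\mu)|=b_1$. If $b_2\ne0$, this holds for all roots of $\fr s$.
\end{lemma}

\begin{proof}
Let $c>0$ be the value of $C$ on $\fr s$. If $b_2\ne0$, then $b_2=2\tau-\frac12c$ by Lemma \ref{const} 3). Applying (\ref{cas}) to $\fr s\subset\fr g^{\bb C}$ gives $2\nu+4\tau=c+2b_1+2b_2$. This proves 1).

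Suppose that $\mu$ is a long root of $G$, or that all roots in $\Sigma_1$ are short. Then $2(\al,\mu)/(\mu,\mu)\in\{0,\pm1\}$ for all $\al\in\Sigma_1$, and the equality in 2) follows from (\ref{bj}). This covers the simply laced groups. It also covers $\Sp(n)$ and $\F_4/\Spin(7)\U(1)$, for which $\Sigma_1$ consists of short roots. In the remaining cases, the only ideals with short roots are $\fr{so}(m)$, with $m\ge5$ odd, and $\fr{sp}(3)$. They also have long roots, and they act trivially on $\fr g_2$.
\end{proof}

\begin{prop}\label{large}
If $V\ne V_s$, then $\Delta>2$ on the elements of $\mathcal P$ which lie in $V^*\otimes\mathcal H_V$.
\end{prop}

\begin{proof}
For $V=\bb C$ we have $h_\pm=0$, $h_j=s_j\Id$ and $F=-2x$. If $h$ is trace-free, Proposition \ref{SOS} gives
\[
Q(h)=\big(-2x+2(\tau+2\nu)\big)|h|^2=2\nu|h|^2 .
\]
From now on $V$ is nontrivial, so $c_V\ge c_{\fr g}$ by Lemma \ref{small}.

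\smallskip
{\bf Step 1.} We show that $F\ge0$, and that $F>0$ if $V\ne\fr g^{\bb C}$. Decompose $\End\fr g_1$ and $\End\fr g_2$ orthogonally into irreducible $K$-modules $\sigma$ on which $B^*B$ is scalar. Then $F$ preserves each space $(V\otimes\sigma)^K$, and a nonzero element of this space determines a copy of $\sigma^*$ in $V_0$. There are four possibilities.

(i) $\sigma$ is spanned by the identity of $\fr g_1$ or of $\fr g_2$. Since $B^*B=\nu$ on the identity of $\fr g_1$, in both cases $F=\frac12c_V+e-2x$. By Lemma \ref{energy} 1), this is $x(\Delta-2)$ acting on the functions defined by $V^K$. By fact (c) it is nonnegative, and it is positive unless $V=\fr g^{\bb C}$.

(ii) $\sigma\subset\End\fr g_1$ lies in the kernel of $B$. Then $F\ge\frac12(c_V-c_{\fr g})$, because $e\ge0$.

(iii) $\sigma=B^*\fr s\subset\End\fr g_1$ for a simple ideal $\fr s$. Then $B^*B=b_1$ on $\sigma$, and $e\ge b_1$ by Lemmas \ref{energy} 2) and \ref{ideal} 2). So $F\ge\frac12(c_V-c_{\fr g})$.

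(iv) $\sigma\subset\End\fr g_2$ is nontrivial. Since $\fr g_2$ is irreducible, the weights of $\sigma$ lie in the root lattice of $\fr g_0$. So $\sigma^*$ has as a weight some root of an ideal $\fr s$ that acts nontrivially on $\fr g_2$. By Lemmas \ref{energy} 2) and \ref{ideal}, we get $e\ge b_1=\nu$. Again $F\ge\frac12(c_V-c_{\fr g})$.

\smallskip
{\bf Step 2.} By Step 1 and Proposition \ref{SOS}, we have $Q\ge0$ on $\mathcal H_V$. Suppose that $V\ne\fr g^{\bb C}$ and $Q(h)=0$. Then $h_0=0$, and so $D_{\pm1}h_\pm=0$. By (\ref{Dpos}), $h=0$.

\smallskip
{\bf Step 3.} Let $V=\fr g^{\bb C}$. We claim that the null space of $Q$ has dimension at most two. If $Q(h)=0$, then $|Bh_+|^2=\tau|h_+|^2$. So $h_+$ lies in $(V\otimes B^*\fr g_1)^K$, which is one-dimensional.

If moreover $h_+=0$, then $Ah_0=0$, and $h_-=0$ by (\ref{Dpos}). By Lemma \ref{ideal} 1), we have $b_1b_2<2\nu\tau$ for every simple ideal. Hence the form (\ref{Anorm}) on $\End\fr g_1\oplus\End\fr g_2$ vanishes only on the multiples of $\Id$. So $h$ lies in $V^K\otimes\Id$, which is also one-dimensional. This proves the claim.

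Let $f$ be an eigenfunction defined by $V^K$, so that $\Delta f=2f$. The forms $f\omega$ and $i\partial\bar\partial f$ have eigenvalue $2$. They are linearly independent, because $f\omega$ is not closed. So they account for the whole null space of $Q$. Both are orthogonal to $\mathcal P$, and the proposition follows.
\end{proof}

\subsection{The module $V_s$}
For the simply laced groups nothing is left to do. For the others we compute $Q$ on $\mathcal H_{V_s}$, and we obtain the horizontal energy from the submersion formula $e=\frac12(c_V-C_L)$.

For the classical groups we put $N=2k+m$ and $(X,Y)=\frac12\tr XY$. We write $\bb C^N=U\oplus W\oplus U^*$, with $\dim U=k$, $\dim W=m$ and $Z=\diag(1,0,-1)$. Then $\fr g_1\cong U\otimes W$ and $\nu=m$. For the exceptional groups, long roots have squared length $2$.

\smallskip
\underline{\bf Case of $\SO(N)$, $m\ge5$ odd.} Here $V_s=\bb C^N$ and $\fr g_2=\Lambda^2U$. The $\SO(m)$-module $(V_s)_0=W$ occurs neither in $W\otimes W$ nor in $\End\fr g_2$. The spaces $(V_s)_{\pm1}$ are trivial $\SO(m)$-modules, while $\Hom(\fr g_1,\fr g_2)$ is a multiple of $W$. So $\mathcal H_{V_s}=0$.

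\smallskip
\underline{\bf Case of $\SO(N)$, $m=3$.} Here $\tau=k-1$, $c_{\fr g}=4k+2$ and $c_{V_s}=2k+2$. The module $(V_s)_0=W$ is isomorphic to the ideal $\fr s=\fr{so}(3)$, for which $b_1=2k$. So there is a nonzero $h=h_1\in(V_s\otimes B^*\fr s)^K$. For $L$ of type $\SO(2k)\times\SO(3)$ we have $C_L=2$ on $W$, so $e=k$. Hence $F=-k+k-2k=-2k$, and
\[
Q(h)=(F+2\tau)|h|^2=-2|h|^2<0 .
\]

\smallskip
\underline{\bf Case of $\G_2/\U(2)$.} Here $\nu=2$, $\tau=1$ and $c_{\fr g}=8$. The module $V_s$ has dimension $7$, and $c_{V_s}=4$. The ideal $\fr s=\fr{su}(2)$ has a root $\mu$ with $(\mu,\mu)=\frac23$, and $(\al,\mu)$ takes the values $\pm1,\pm\frac13$ on $\Sigma_1$. So $b_1=\frac{10}3$. The space $(V_s)_0\cong\fr s$ is a module for $L=\SO(4)$ with $C_L=\frac43$, so $e=\frac43$. For a nonzero $h=h_1\in(V_s\otimes B^*\fr s)^K$ we get $F=-2+\frac43-\frac{10}3=-4$, and
\[
Q(h)=(F+2\tau)|h|^2=-2|h|^2<0 .
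\]

\smallskip
\underline{\bf Case of $\F_4/\Sp(3)\U(1)$.} We name modules by their dimensions. As $\Sp(3)$-modules, $(V_s)_0=\Lambda^2_0\bb C^6$, $(V_s)_{\pm1}=\bb C^6$ and $\fr g_1=\Lambda^3_0\bb C^6$, while $\fr g_2$ is one-dimensional. Since $\End\fr g_1=\mathbf 1+\mathbf{21}+\mathbf{84}+\mathbf{90}$ and $\Hom(\fr g_1,\fr g_2)\cong\Lambda^3_0\bb C^6$, we have $\mathcal H_{V_s}=0$.

\smallskip
\underline{\bf Case of $\F_4/\Spin(7)\U(1)$.} Here $\nu=2$, $\tau=\frac72$, $x=\frac{11}2$, $c_{\fr g}=18$ and $c_{V_s}=12$. Under $L=\Spin(9)$ we have $V_s=\mathbf 1+\mathbf 9+\mathbf{16}$. Under $\Spin(7)$,
\begin{gather*}
(V_s)_0=\mathbf 1+\mathbf 7,\qquad(V_s)_{\pm1}=\mathbf 8,\qquad\Hom(\fr g_1,\fr g_2)=\mathbf 8+\mathbf{48},\\
\End\fr g_1=\mathbf 1+\mathbf 7+\mathbf{21}+\mathbf{35},\qquad\End\fr g_2=\mathbf 1+\mathbf{21}+\mathbf{27}.
\end{gather*}
So the trace-free part $\mathcal H'$ of $\mathcal H_{V_s}$ is four-dimensional.

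On the component of type $\mathbf 7$ we have $C_L=8$, $e=2$, $F=-1$ and $|Ah_0|^2=\frac72|h_0|^2$. On the trace-free component of trivial type we have $e=6$, $F=1$ and $|Ah_0|^2=\frac{15}2|h_0|^2$. The component $h_+$ has the type of $\fr g_1$, so $|Bh_+|^2=\tau|h_+|^2$ and $C=x$ on it. Also $D_{-2}h_+=0$. So (\ref{cas}) and (\ref{comm}) give $2|D_1h_+|^2=5|h_+|^2$.

We now use the inequality $|u+w|^2-\frac15|u|^2\ge-\frac14|w|^2$, with $u=\sqrt2D_1h_+$ and $w=A_+h_0$. On the hyperplane $\{h_-=0\}$ of $\mathcal H'$ it gives
\[
Q(h)-|h|^2\ge\la(F-1)h_0,h_0\ra+\tfrac34|Ah_0|^2 .
\]
The right-hand side is positive if $h_0\ne0$. If $h_0=0$, the left-hand side equals $4|h_+|^2$. Hence $x(\Delta-2)$ has at most one eigenvalue $\le1$ on $\mathcal H'$, counted with multiplicity.

A function $f$ defined by $V_s^K$ satisfies $x(\Delta-2)f=f$, by Lemma \ref{energy} 1). So the primitive part of $i\partial\bar\partial f$, which is nonzero as in Step 3 above, gives an eigenvector in $\mathcal H'$ with eigenvalue $1$. Therefore $Q(h)\ge|h|^2$ on $\mathcal H'$.

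\smallskip
\underline{\bf Case of $\Sp(N/2)$.} Here $\fr g_2=S^2U$, $\tau=k+1$ and $c_{\fr g}=2N+4$. The module $V=V_s\cong\Lambda^2_0\bb C^N$ consists of the trace-free endomorphisms of $\bb C^N$ which are self-adjoint for the symplectic form, and $c_V=2N$. We give it the norm $|Y|^2=\frac12\tr YY^*$. As $K$-modules,
\[
V_0=\fr{sl}(U)\oplus\Lambda^2_0W\oplus\bb C,\qquad V_{\pm1}\cong\fr g_{\pm1}.
\]
The types $\fr{sl}(U)$ and $\bb C$ occur once in each of $\End\fr g_1$ and $\End\fr g_2$. The type $\Lambda^2_0W$, which is zero for $m=2$, occurs once in $\End\fr g_1$ and not in $\End\fr g_2$. The type $\fr g_1$ occurs once in $\Hom(\fr g_1,\fr g_2)$.

For $Y\in V$ and $X\in\fr g^{\bb C}$ put $J_YX=YX+XY\in\fr g^{\bb C}$. If $\{Y_i\}$ is a unitary basis of $V$, then $\sum_iY_i\otimes J_{Y_i^*}$ is a $G$-invariant element of $V\otimes\End\fr g^{\bb C}$. Let $T=T_0+T_++T_-\in\mathcal H_V$ be its compression to $\fr n$. Invariance under $\fr g_{\pm1}$ gives
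\[
D_{\pm1}T_\pm=-A_\pm T_0 .
\]
We will see that $AT_0\ne0$. So $T_\pm\neq0$, and every $h\in\mathcal H_V$ can be written as $h_0+\frac1{\sqrt2}(y_+T_++y_-T_-)$ with $y_\pm\in\bb C$. For these $h$ we have $D_{\mp2}h_\pm=0$ and $|Bh_\pm|^2=\tau|h_\pm|^2$. Putting $y=\frac12(y_++y_-)$, Proposition \ref{SOS} becomes
\begin{equation}\label{q}
Q(h)=q(h_0,y)+\tfrac12|y_+-y_-|^2|AT_0|^2,\qquad q(h_0,y)=\la Fh_0,h_0\ra+2|A(h_0-yT_0)|^2 .
\end{equation}
Let $\Gamma$ be the operator with $\la\Gamma h_0,h_0\ra=|Ah_0|^2$. We compute $F$, $\Gamma$ and $T_0$ on the three types, using $L=\Sp(k)\times\Sp(m/2)$.

\smallskip
(1) \emph{Type $\fr{sl}(U)$.} It lies in the $L$-module $\Lambda^2_0\bb C^{2k}$, where $C_L=4k$. So $e=m$. For the ideal $\fr{sl}(U)$ we have $b_1=m$ and $b_2=k+2$. For $Y$ of this type, $J_Y$ acts on $\fr n$ as $\ad Y'$, where $Y'\in\fr{sl}(U)\subset\fr g_0$ has the same $U$-block and the same norm as $Y$. So, in a unitary basis adapted to $h_1$ and $h_2$,
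\[
F=-2,\qquad\Gamma=\begin{pmatrix}k+1&-\sqrt{m(k+2)}\\-\sqrt{m(k+2)}&2m\end{pmatrix},\qquad T_0=\sqrt{k^2-1}\begin{pmatrix}\sqrt m\\\sqrt{k+2}\end{pmatrix}.
\]

(2) \emph{Type $\Lambda^2_0W$.} Here $C_L=2m$, $e=2k$ and $B=0$. For $Y$ of this type, $J_Y$ vanishes on $\fr g_2$ and has squared norm $2k|Y|^2$ on $\fr g_1$. Since $\dim\Lambda^2_0W=\frac12(m+1)(m-2)$,
\[
F=2k-2,\qquad\Gamma=k+1,\qquad|T_0|^2=k(m+1)(m-2).
\]

(3) \emph{Trivial type.} It is spanned by $Y=\diag(m,-2k,m)$, for which $|Y|^2=kmN$, $C_L=0$ and $e=N$. The operator $J_Y$ equals $m-2k$ on $\fr g_1$ and $2m$ on $\fr g_2$. By the remarks after (\ref{Anorm}), $\Gamma$ has eigenvalues $0$ and $k+1+2m$, and
\[
F=2k-2,\qquad\la\Gamma T_0,T_0\ra=(k+1)N .
\]

Put $\delta=km-k-2m$. The operator $F+2\Gamma$ is positive on the types (2) and (3). On type (1) it has positive trace and determinant $4\delta$. We distinguish three cases.

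If $\delta<0$, then $q(h_0,0)<0$ for some $h_0$.

If $\delta=0$, then $(k,m)=(4,2)$. The kernel of $F+2\Gamma$ is spanned by the vector $v=(\sqrt3,2)$ of type (1), and $\la\Gamma v,T_0\ra=\la v,T_0\ra>0$. So $q(v,y)<0$ for small $y>0$.

If $\delta>0$, then $F+2\Gamma>0$, and minimizing over $h_0$ gives
\[
\min_{h_0}q(h_0,y)=S|y|^2,\qquad S=2\la F\Gamma(F+2\Gamma)^{-1}T_0,T_0\ra .
\]
On type (1) we have $\det\Gamma=km$, so $\Gamma(F+2\Gamma)^{-1}=(km-\Gamma)/(2\delta)$. There also $|T_0|^2=(k^2-1)(m+k+2)$ and $\la\Gamma T_0,T_0\ra=(k^2-1)m(k+1)$. Adding the three types, we obtain
\[
S=(k^2-1)\left(-\frac{2m(k^2+km+k-1)}{\delta}+(m+1)(m-2)+\frac N{k+m}\right)=\frac{(k^2-1)\,m}{\delta}\,\Psi(k,m).
\]
In the last step we used that (\ref{Psi}) can be rewritten as
\begin{equation}\label{Psi2}
\Psi(k,m)=\Big(m-1-\frac1{k+m}\Big)\delta-2(k^2+km+k-1).
\end{equation}
By (\ref{Psi2}), $\delta\le0$ implies $\Psi<0$. Together with (\ref{q}), the three cases prove the following.

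\begin{prop}\label{symp}
For $M=\Sp(k+\frac m2)/(\U(k)\times\Sp(\frac m2))$ with $k\ge2$, the form $Q$ is positive definite on $\mathcal H_{V_s}$ if $\Psi(k,m)>0$. It takes negative values if $\Psi(k,m)<0$.
\end{prop}

\begin{lemma}\label{nonzero}
If $k\ge2$ is an integer and $m\ge2$ is an even integer, then $\Psi(k,m)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $\Psi(k,m)=0$. Then $k\ge3$, since $\delta=-2$ for $k=2$. Put $s=k+m$. By (\ref{Psi}), $j=m(m+1)/s$ is a positive integer. If $j\le2$, then $2s^2\ge sm^2+sm$, so $\Psi\le-m^3-sm+m-k+5<0$. Hence $m+3\le s\le m(m+1)/3$.

For fixed $m$, the function $\Psi$ is concave in $s$ on this interval. Its values at the endpoints are
\[
\frac{m^3-7m^2-50m-54}{m+3}\qquad\text{and}\qquad\frac{m^2(m^2-10m-2)}9-\frac{m(m+1)}3+2m+6 .
\]
Both are positive for $m\ge12$, so $m\le10$. The conditions on $s$ then leave only
\[
(k,m)=(8,6),\ (4,8),\ (10,8),\ (16,8),\ (12,10).
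\]
There $\Psi$ takes the values $-100$, $-19$, $-3$, $-130$ and $238$, a contradiction.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem A]
For each space marked unstable in Table 1, we found in Section 5.2 an element $h\in\mathcal H_{V_s}$ with $Q(h)<0$. The corresponding forms are orthogonal to $\omega$, because $V_s$ is nontrivial. So these spaces are unstable by Lemma \ref{red}.

For the other spaces, Proposition \ref{large} shows that $\Delta>2$ on the part of $\mathcal P$ belonging to each module $V\ne V_s$. Section 5.2 shows the same for $V_s$. So these spaces are strictly stable by Lemma \ref{red}. The statement about $\Psi$ is Lemma \ref{nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $b_2(M)\ge2$, there is a nonzero harmonic $(1,1)$-form orthogonal to $\omega$, and the metric is unstable by Lemma \ref{red}. If $b_2(M)=1$, then $M$ is defined by one simple root, whose Dynkin mark is $1$ or $2$. So either the metric is Hermitian symmetric, or $M$ appears in Table 1. In the first case we apply the results of \cite{K1} and \cite{GG} stated in the Introduction, noting that $\SO(5)/(\U(1)\times\SO(3))=\Sp(2)/\U(2)$. In the second case we apply Theorem A.
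\end{proof}

\begin{thebibliography}{DWW}

\bibitem[Ak]{Ak} D. N. Akhiezer: {\it Lie Group Actions in Complex Analysis}, Vieweg, Braunschweig, 1995.

\bibitem[AP]{AP} D. V. Alekseevsky and A. M. Perelomov: {\it Invariant K\"ahler--Einstein metrics on compact homogeneous spaces}, Funct. Anal. Appl. 20 (1986) 171--182.

\bibitem[AC]{AC} A. Arvanitoyeorgos and I. Chrysikos: {\it Invariant Einstein metrics on generalized flag manifolds with two isotropy summands}, arXiv:0902.1826.

\bibitem[ACS]{ACS} A. Arvanitoyeorgos, I. Chrysikos and Y. Sakane: {\it Homogeneous Einstein metrics on generalized flag manifolds with five isotropy summands}, arXiv:1207.2897.

\bibitem[Be]{Be} A. L. Besse: {\it Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem[Bo]{Bo} R. Bott: {\it Homogeneous vector bundles}, Ann. of Math. 66 (1957) 203--248.

\bibitem[BR]{BR} F. E. Burstall and J. H. Rawnsley: {\it Twistor Theory for Riemannian Symmetric Spaces}, Lecture Notes in Math. 1424, Springer, Berlin, 1990.

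\bibitem[CHI]{CHI} H.-D. Cao, R. S. Hamilton and T. Ilmanen: {\it Gaussian densities and stability for some Ricci solitons}, arXiv:math/0404165.

\bibitem[CH]{CH} H.-D. Cao and C. He: {\it Linear stability of Perelman's $\nu$-entropy on symmetric spaces of compact type}, J. Reine Angew. Math. 709 (2015) 229--246.

\bibitem[CT]{CT} A. Chau and L.-F. Tam: {\it K\"ahler C-spaces and quadratic bisectional curvature}, J. Differential Geom. 94 (2013) 409--468.

\bibitem[DWW]{DWW} X. Dai, X. Wang and G. Wei: {\it On the variational stability of K\"ahler--Einstein metrics}, Comm. Anal. Geom. 15 (2007) 669--693.

\bibitem[GG]{GG} J. Gasqui and H. Goldschmidt: {\it Radon transforms and spectral rigidity on the complex quadrics and the real Grassmannians of rank two}, J. Reine Angew. Math. 480 (1996) 1--69.

\bibitem[HS]{HS} Y. Homma and U. Semmelmann: {\it Eigenvalue estimates and stability of positive quaternion-K\"ahler manifolds}, arXiv:2604.01333.

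\bibitem[It]{It} M. Itoh: {\it On curvature properties of K\"ahler C-spaces}, J. Math. Soc. Japan 30 (1978) 39--71.

\bibitem[KN]{KN} S. Kobayashi and K. Nomizu: {\it Foundations of Differential Geometry}, Vol. II, Interscience, New York, 1969.

\bibitem[K1]{K1} N. Koiso: {\it Rigidity and stability of Einstein metrics -- the case of compact symmetric spaces}, Osaka J. Math. 17 (1980) 51--73.

\bibitem[K2]{K2} N. Koiso: {\it Einstein metrics and complex structures}, Invent. Math. 73 (1983) 71--106.

\bibitem[LW]{LW} J. Lauret and C. Will: {\it On the stability of homogeneous Einstein manifolds II}, arXiv:2107.00354.

\bibitem[Sc]{Sc} P. Schwahn: {\it The Lichnerowicz Laplacian on normal homogeneous spaces}, J. Reine Angew. Math. 814 (2024).

\bibitem[SS]{SS} P. Schwahn and U. Semmelmann: {\it Einstein metrics, their moduli spaces and stability}, arXiv:2507.18463.

\bibitem[SSW]{SSW} P. Schwahn, U. Semmelmann and G. Weingart: {\it Stability of the non-symmetric space $\E_7/\mathrm{PSO}(8)$}, Adv. Math. 432 (2023).

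\end{thebibliography}

\end{document}
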